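\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\intHom}{\underline{Hom}}
\DeclareMathOperator{\DNR}{DNR}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
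\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\not\leq_{\mathrm{T}}}

\begin{document}

\title{Dualizability for light analytic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in light condensed mathematics, an analytic ring structure on a local field has a dualizable derived category only if it is the solid structure.
In particular, the derived categories of liquid vector spaces, of gaseous vector spaces and of light condensed abelian groups are neither compactly generated nor dualizable.
The obstruction is a sequence of cohomology classes on the Cantor set, which we detect by means of Turing jumps.
\end{abstract}

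\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper answers two related questions, one categorical and one cohomological.

\subsection{Compact generation and dualizability}
Let $\Acal$ be an analytic ring in the sense of Clausen--Scholze, and let $\Dcal(\Acal)$ be its derived $\infty$-category of complete modules.
In the original form of condensed mathematics (\cite{CM, AG}), the free modules on extremally disconnected sets are compact generators of $\Dcal(\Acal)$.
The theory of analytic stacks (\cite{AS, RC26}) is built instead on light, that is metrizable, profinite sets.
An extremally disconnected light profinite set is finite, so this source of compact generators is lost.
In non-archimedean geometry the following result of Clausen--Scholze repairs the loss.

\begin{theorem}[\cite{AS, RC26}]\label{thm:solid}
The solidification $\prod_{\Nbb}\Zbb$ of $\Zbb[\Nbb\cup\{\infty\}]/\Zbb[\infty]$ is a compact generator of $\Dcal(\Zbb_{\square})$.
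\end{theorem}

The solidification of $\Rbb$ is zero, so archimedean geometry uses other analytic rings, such as the liquid and the gaseous ones (\cite{AG, CC, AS}).
For these one would like $\Dcal(\Acal)$ to be at least dualizable, because dualizable categories are the ones to which Efimov's continuous $K$-theory applies (\cite{Efi24}).

\begin{question}\label{q:main}
Is $\Dcal(\Acal)$ compactly generated, or at least dualizable, for the liquid and gaseous theories in the light setting?
Does any analytic ring structure on $\Rbb$ or $\Cbb$ have this property?
\end{question}

To our knowledge this has been undecided, as has the same question for light condensed abelian groups.
We answer it for all analytic ring structures on all local fields.

\begin{theorem}\label{thm:intromain}
Let $K$ be a local field or a finite field, and let $\Acal$ be an analytic ring with underlying condensed ring $K$.
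The following are equivalent:
\begin{enumerate}
\item The $\infty$-category $\Dcal(\Acal)$ is dualizable.
\item The $\infty$-category $\Dcal(\Acal)$ is compactly generated.
\item The field $K$ is non-archimedean and $\Acal$ is the solid structure $K_{\square}$.
\end{enumerate}
\end{theorem}

More generally, $\Dcal(\Acal)$ is not dualizable for any analytic ring $\Acal$ with a complex point (Corollary \ref{cor:general}).
In these categories, uncountable products have infinite cohomological dimension.
Our results concern the whole of $\Dcal(\Acal)$, and they do not affect the categories of nuclear modules derived from it.

\subsection{Cohomology of the Cantor set}
Let $\Omega=\{0,1\}^{\Nbb}$.
We will see that $\Dcal(\Acal)$ is dualizable exactly when $\Omega$ has finite cohomological dimension for complete coefficients (Proposition \ref{prop:criterion}).
So we need non-zero classes of arbitrarily high degree.

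The closest earlier results concern large profinite sets.
Bergfalk--Lambie-Hanson showed that a product of two extremally disconnected sets need not be a compact condensed anima (\cite[Theorem D]{BLH24}), and Aoki constructed locally profinite sets with non-zero cup products of every length (\cite{Aok24}).
Both use sets of cardinality at least $\aleph_{\omega}$ to reach all degrees, and so they do not apply to metrizable spaces.
For metrizable spaces there is a classical obstruction in degree one, namely the existence of surjections without averaging operators (see \cite{Dit73}).
We prove the following.

\begin{theorem}\label{thm:introcoh}
Let $K$ and $\Acal$ be as in Theorem \ref{thm:intromain}, and assume that condition \textup{(3)} fails.
Then for every $n\geq 1$ there is a static $\Acal$-complete module $M$ with $H^n(\Omega,M)\neq 0$.
\end{theorem}

The proof has two independent steps.
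The first is a dichotomy: either $\Acal$ is solid, or every measure which $\Acal$ allows is countably additive on Borel sets (Proposition \ref{prop:regular}).

The second step uses computability theory.
We construct a hypercover $T_{\bullet}\to\Omega$ in which every simplex carries a Scott ideal, that is, a set of reals closed under choosing paths through infinite binary trees.
Suppose that the tautological $n$-cocycle on $T_{\bullet}$ becomes a coboundary on a refinement.
This involves only countably many data, so one point $s\in\Omega$ computes all of them, and we work in the fiber over this point.
Using the Turing jumps of $s$, we attach a hemisphere of $S^{\infty}$ to each Scott ideal.
The coboundary then yields an $(n-1)$-chain which bounds the equator of $S^{n-1}$ and lies in both hemispheres, which is impossible.

The ingredients from computability theory are classical.
They are Scott ideals (\cite{Sco62}), the low basis theorem (\cite{JS72a}), a class of separating sets which goes back to Jockusch--Soare (\cite{JS72b}), and the majority vote argument of de Leeuw--Moore--Shannon--Shapiro and Sacks (\cite{LMSS56, Sac63}).
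The poset of hemispheres also underlies an example of the failure of hyperdescent in \cite[Appendix A]{DHI04}.

\subsection*{Outline of the paper}
Section 2 reduces dualizability to a bound on the cohomology of $\Omega$.
Section 3 proves the dichotomy for measures.
Section 4 contains the computability theory, and it does not use condensed mathematics.
The first part of Section 5 constructs the cohomology classes and proves that they are non-zero.
The second part deduces the main theorem, and shows by an example that some hypothesis on the underlying ring is needed.

\subsection*{Convention}
\begin{itemize}
\item
All profinite sets, condensed objects and analytic rings are light.
A metrizable space is identified with its condensed set; this identification is fully faithful.
\item
Derived categories are indexed cohomologically.
An object is \textit{static} if it is concentrated in degree $0$.
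We write $H^i(M)$ for cohomology sheaves and $H^i(S,M)$ for the cohomology of $R\Gamma(S,M)$.
\item
A \textit{valued field} is a field which is complete for an absolute value satisfying the triangle inequality.
The trivial absolute value is allowed, and finite fields count as non-archimedean.
Local fields include $\Rbb$ and $\Cbb$.
\item
For a non-archimedean valued field $K$, we write $K_{\square}$ for the analytic ring whose complete modules are the $K$-modules which are solid over $\Zbb$.
\item
We put $\Nbb_{\infty}=\Nbb\cup\{\infty\}$.
\end{itemize}

\section{Preliminaries on light analytic rings}

An analytic ring $\Acal$ consists of a condensed animated ring $\Acal^{\triangleright}$ and a full subcategory $\Dcal(\Acal)\subset\Dcal(\Acal^{\triangleright})$ of \textit{complete} modules, subject to the axioms in \cite{RC26}.
We use the following standard facts, for which we refer to \cite{RC26} and to \cite[Section 3]{BS15}.
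\begin{enumerate}
\item[(A1)]
The subcategory $\Dcal(\Acal)$ contains $\Acal^{\triangleright}$.
It is closed under limits, colimits, truncations and $R\intHom_{\Acal^{\triangleright}}(N,-)$ for every $N$.
Its inclusion has a symmetric monoidal left adjoint, the \textit{completion}.
The completions $\Acal[S]$ of the free modules on profinite sets generate $\Dcal(\Acal)$, and $R\Hom(\Acal[S],M)=R\Gamma(S,M)$ for complete $M$.
\item[(A2)]
Countable products of condensed abelian groups are exact, and every complex $M$ is the limit of its truncations $\tau^{\geq -k}M$.
For a profinite set $S$, the functor $R\Gamma(S,-)$ commutes with direct sums of uniformly bounded below complexes.
Evaluation at the point is exact.
\item[(A3)]
Every profinite set embeds in $\Omega$, and every non-empty closed subset of $\Omega$ is a retract of $\Omega$.
\end{enumerate}
A presentable stable $\infty$-category is \textit{dualizable} if and only if it is a retract, by colimit-preserving functors, of a compactly generated stable $\infty$-category (\cite[Proposition D.7.3.1]{SAG}).

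\begin{lemma}\label{lem:retract}
Let $p\colon T\to\Omega$ be a surjection of profinite sets.
Then there are continuous maps $\iota\colon\Omega\to T$ and $\rho\colon\Omega\to\Omega$ with $\rho p\iota=\id$.
\end{lemma}
\begin{proof}
Call a clopen set $C\subset T$ large if $p(C)$ is uncountable.
In that case $p(C)$ has two distinct condensation points.
Hence $C$ contains two large clopen sets with disjoint images, and after subdividing we may take them to have arbitrarily small diameter.
Iterating this gives a continuous map $\iota\colon\Omega\to T$ such that $p\iota$ is injective.
Now $\rho$ exists by (A3).
\end{proof}

\begin{proposition}\label{prop:criterion}
For an analytic ring $\Acal$, the following are equivalent:
\begin{enumerate}
\item The $\infty$-category $\Dcal(\Acal)$ is dualizable.
\item The $\infty$-category $\Dcal(\Acal)$ is compactly generated.
\item The object $\Acal[\Omega]$ is compact.
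\item There is an integer $d\geq 0$ such that $H^n(\Omega,M)=0$ for all $n>d$ and all static complete $M$.
\item There is an integer $d\geq 0$ such that the product in $\Dcal(\Acal)$ of any family of static objects lies in $\Dcal(\Acal)^{\leq d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $X=\Acal[\Omega]$.
By (A1) and (A3), $X$ generates $\Dcal(\Acal)$.
Thus (3) implies (2), and (2) implies (1).

Assume (1).
Choose colimit-preserving functors $F\colon\Dcal(\Acal)\to\Ccal$ and $G\colon\Ccal\to\Dcal(\Acal)$ with $GF\simeq\id$ and $\Ccal$ compactly generated.
Write $FX$ as a filtered colimit of compact objects $Y_{\lambda}$, so that $X=\varinjlim GY_{\lambda}$.
The map of presheaves
$$\varinjlim H^0(-,GY_{\lambda})\to H^0(-,X)$$
becomes an isomorphism after sheafification, so it is locally surjective.
Applying this to $\id_X\in H^0(\Omega,X)$, we find a surjection $p\colon T\to\Omega$ such that $\Acal[p]\colon\Acal[T]\to X$ factors through some $GY_{\lambda}\to X$.
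For any map $h\colon X\to\bigoplus_jM_j$, the composite $Y_{\lambda}\to FX\to\bigoplus_jFM_j$ factors through a finite subsum.
Applying $G$, we see that $h\circ\Acal[p]$ does so as well.
By Lemma \ref{lem:retract}, every map $g\colon X\to\bigoplus_jM_j$ can be written as $(g\circ\Acal[\rho])\circ\Acal[p]\circ\Acal[\iota]$.
Therefore $g$ factors through a finite subsum, which proves (3).

Assume that (4) fails.
Then there are static complete modules $M_n$ and non-zero maps $X\to M_n[n]$ for infinitely many $n$.
By (A2) we have $\bigoplus_nM_n[n]\simeq\prod_nM_n[n]$.
We obtain a map $X\to\bigoplus_nM_n[n]$ with infinitely many non-zero components, so (3) fails.

Assume (4).
If $M\in\Dcal(\Acal)^{\leq -d-2}$, then $H^i(\Omega,\tau^{\geq -k}M)=0$ for all $k$ and all $i\geq -1$.
By (A2) and the Milnor sequence, $H^i(\Omega,M)=0$ for $i\geq 0$.
It follows that $H^0(\Omega,M)=H^0(\Omega,\tau^{\geq -d-1}M)$ for every complete $M$.
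The right hand side commutes with direct sums, so (3) holds.

Finally, $H^n(\prod_jM_j)$ is the sheafification of $S\mapsto\prod_jH^n(S,M_j)$.
Hence (4) implies (5) by (A3).
Conversely, let $M$ be static with $H^n(\Omega,M)\neq 0$.
For every surjection $p\colon T\to\Omega$, Lemma \ref{lem:retract} gives a class $\xi_p\in H^n(\Omega,M)$ with $p^*\xi_p\neq 0$.
Let $p$ run over a set of representatives of the isomorphism classes of surjections.
No cover kills the family $(\xi_p)_p$, so $H^n(\prod_pM)\neq 0$.
Thus (5) implies (4).
\end{proof}

\section{Measures over a non-solid analytic ring}

In this section, $K$ is a valued field and $\Acal$ is an analytic ring with $\Acal^{\triangleright}=K$.
A \textit{measure} on a profinite set $T$ is a finitely additive $K$-valued function on the clopen subsets of $T$.

\begin{definition}
The indicator functions of the clopen sets $C\subset T$ define a map $\Acal[T]\to\prod_CK$.
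We write $\Mcal_{\Acal}(T)$ for the image of $H^0(\Acal[T])$ in $\prod_CK$, and we call the elements of $\Mcal_{\Acal}(T)(\ast)$ \textit{$\Acal$-measures}.
\end{definition}

By (A1), $\Mcal_{\Acal}(T)$ is a static complete module.
Every $\Acal$-measure is a measure, and by (A2) it lifts to a map $K\to\Acal[T]$.
A continuous map $T\to T'$ induces a map $\Mcal_{\Acal}(T)\to\Mcal_{\Acal}(T')$, which is the pushforward of measures.
The Dirac measures give a map of condensed sets $T\to\Mcal_{\Acal}(T)$, $t\mapsto\delta_t$.

\begin{definition}\label{def:regular}
A measure $\mu$ on $T$ is \textit{regular} if it extends to a countably additive $K$-valued function on the Borel sets with the following property.
For every Borel set $B$ and every $r>0$, there is a clopen set $C$ such that $|\mu(F)|<r$ for all Borel subsets $F$ of the symmetric difference $B\mathbin{\triangle}C$.
\end{definition}

\begin{remark}\label{rem:integral}
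By the monotone class theorem, a countably additive extension is unique.
Hence the extension is compatible with sums and pushforwards of regular measures.
For a regular measure $\mu$ and a Borel function $\varphi$ with finite image in an abelian group $G$, we put
$$\int\varphi\,d\mu=\sum_{v\in G}v\otimes\mu(\varphi^{-1}(v))\in G\otimes_{\Zbb}K.$$
This integral is additive in $\varphi$ and in $\mu$, and it satisfies $\int\varphi\,d(f_*\mu)=\int\varphi\circ f\,d\mu$.
\end{remark}

For the next two lemmas, assume that $K$ is a non-archimedean local field or a finite field.
Put $P=K[\Nbb_{\infty}]/K[\infty]$.
It is a direct summand of $K[\Nbb_{\infty}]$, so it is flat over $K$.
Let $L\subset\prod_{\Nbb}K$ be the condensed subring whose $S$-valued points are the uniformly bounded sequences $x=(x_k)$ of continuous functions $S\to K$.
Such sequences correspond to continuous linear maps $c_0\to C(S,K)$, where $c_0$ is the Banach space of null sequences.
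Hence $L=\intHom_K(c_0,K)$, and $L$ is complete by (A1).
Define $j\colon P\to L$ by sending the class $[\nu]$ of $\nu\colon S\to\Nbb_{\infty}$ to $(1_{\{\nu=k\}})_k$.

\begin{lemma}\label{lem:action}
There is a $K$-linear map $\act\colon L\otimes_KP\to P$ with the following properties:
\begin{enumerate}
\item We have $\act(1\otimes v)=v$.
\item We have $j(\act(x\otimes v))=x\cdot j(v)$.
\item We have $\act(j(v)\otimes v')=\act(j(v')\otimes v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in L(S)$ and $\nu\colon S\to\Nbb_{\infty}$.
Call a continuous function $g\colon S\to K$ \textit{adapted} if $g(t)=x_{\nu(t)}(t)$ whenever $\nu(t)\neq\infty$.
If $g$ and $g'$ are adapted, then the closed sets $\{g=g'\}$ and $\{\nu=\infty\}$ cover $S$.
Hence $g[\nu]=g'[\nu]$ in $P(S)$.

Put $x_{\infty}=0$, and let $S'\subset S\times K$ be the closure of the graph of $t\mapsto x_{\nu(t)}(t)$.
Closed balls in $K$ are profinite, so $S'$ is a profinite set which surjects onto $S$.
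The projection $S'\to K$ is adapted to the pullback of $(x,\nu)$.
By the uniqueness just proved, the resulting element of $P(S')$ descends to an element $\act(x\otimes[\nu])$ of $P(S)$.
It is natural in $S$, it is $K$-linear in $x$, and it vanishes for $\nu\equiv\infty$.
This defines $\act$.

Properties (1) and (2) follow from the local formula $g[\nu]$.
For (3), take $v=[\nu]$ and $v'=[\nu']$.
Cover $S$ by the closed set $\{\nu=\nu'\}$ and the complement of the open set $\{\nu=\nu'\neq\infty\}$.
On the first set, $g=1$ is adapted for both sides of (3), and both sides equal $[\nu]$.
On the second set, $g=0$ is adapted for both sides.
\end{proof}

Let $\widehat{P}$ be the $\Acal$-completion of $P$.
We keep the names $j\colon\widehat{P}\to L$ and $\act\colon L\otimes_{\Acal}\widehat{P}\to\widehat{P}$ for the completed maps.
Completion is symmetric monoidal, so the identities of Lemma \ref{lem:action} still hold in the homotopy category of $\Dcal(\Acal)$.

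\begin{lemma}\label{lem:unit}
Assume that there is a map $\lambda\colon K\to\widehat{P}$ such that $j\lambda$ is a unit of $L(\ast)$.
Then $\Acal=K_{\square}$.
\end{lemma}
\begin{proof}
Replacing $\lambda$ by $\act((j\lambda)^{-1}\otimes\lambda)$, we may assume that $j\lambda=1$.
Put $\sigma=\act(-\otimes\lambda)\colon L\to\widehat{P}$.
Then $j\sigma=\id$ by Lemma \ref{lem:action} (2).
By (3) and (1) of the same lemma,
$$\sigma j=\act(j(-)\otimes\lambda)=\act(j\lambda\otimes -)=\id.$$
Thus $j\colon\widehat{P}\to L$ is an equivalence.

Let $\sh\colon P\to P$ be the shift $[k]\mapsto[k+1]$.
It corresponds under $j$ to the shift of $L$.
On $L$ the map $1-\sh$ is invertible, because the partial sums of a bounded sequence are bounded by the ultrametric inequality.
Hence $1-\sh$ acts invertibly on $R\intHom_K(P,M)=R\intHom_K(\widehat{P},M)$ for every $\Acal$-complete $M$.
This is the condition which defines solidity, so $\Dcal(\Acal)\subset\Dcal(K_{\square})$.

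The first paragraph also applies to $K_{\square}$, with $\lambda=(1-\sh)^{-1}[0]$.
It shows that the solidification of $P$ is $L$.
By Theorem \ref{thm:solid}, $L$ therefore generates $\Dcal(K_{\square})$ under colimits and shifts.
Since $L$ is $\Acal$-complete, we get $\Dcal(K_{\square})\subset\Dcal(\Acal)$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $K$ be a local field or a finite field.
Assume that $K$ is archimedean or that $\Acal\neq K_{\square}$.
Then every $\Acal$-measure is regular.
\end{proposition}
\begin{proof}
Let $\mu$ be an $\Acal$-measure on $T$, and lift it to a map $K\to\Acal[T]$.

First, let $K$ be archimedean.
Applying $H^0(R\intHom_K(-,K))$, we get a map of condensed $K$-modules $C(T,K)\to K$.
This is a continuous linear functional which sends $1_C$ to $\mu(C)$.
By the Riesz representation theorem, $\mu$ extends to a Borel measure of finite total variation.
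Clopen sets approximate Borel sets with respect to the total variation, so $\mu$ is regular.

Next, let $K$ be non-archimedean, and let $r>0$.
We claim that there is no infinite sequence of disjoint clopen sets $C_k$ with $|\mu(C_k)|\geq r$.
Given such a sequence, let $T\to\Nbb_{\infty}$ be the continuous map which sends $C_k$ to $k$ and all other points to $\infty$.
The composite $\lambda\colon K\to\Acal[T]\to\widehat{P}$ satisfies $j\lambda=(\mu(C_k))_k$.
This element of $L(\ast)$ has a bounded inverse, which contradicts Lemma \ref{lem:unit}.

Let $\Sigma_r$ be the set of points of $T$ all of whose neighborhoods contain a clopen set $C$ with $|\mu(C)|\geq r$.
An infinite subset of $T$ meets infinitely many disjoint open sets, so $\Sigma_r$ is finite by the claim.
By compactness and the ultrametric inequality,
\begin{equation}\label{eq:small}
|\mu(C)|<r\quad\text{for every clopen set $C$ disjoint from $\Sigma_r$.}
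\end{equation}
Since this holds for all $r$, the values $\mu(C)$ converge to some $m_t\in K$ as $C$ shrinks to a point $t$.
Open balls in $K$ are closed.
Hence \eqref{eq:small} gives $|m_t|<r$ for $t\notin\Sigma_r$, and
$$\Bigl|\mu(C)-\sum_{t\in C\cap\Sigma_r}m_t\Bigr|<r$$
for every clopen set $C$.
Therefore $B\mapsto\sum_{t\in B}m_t$ is a countably additive extension of $\mu$.
The condition in Definition \ref{def:regular} holds for any clopen set $C$ with $C\cap\Sigma_r=B\cap\Sigma_r$.
\end{proof}

\section{Scott ideals and hemispheres}

We use the standard notation of computability theory (see \cite{Soa16}).
For $y,z\in\Omega$, we write $\Phi_e^y$ for the $e$-th partial function computable with oracle $y$, $z\leT y$ if $y$ computes $z$, $y\oplus z$ for the join, and $y'$ for the Turing jump.
Recall that $y\leT y'$ and $y'\nleT y$.
Finite and countable powers of $\Omega$ are identified with $\Omega$ by computable bijections of the index sets.

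A \textit{$\Pi^0_1(y)$ class} is the set of infinite paths through a $y$-computable binary tree.
The jump $y'$ decides uniformly whether such a class is empty, and an isolated point of such a class is $y$-computable.
The \textit{low basis theorem} (\cite{JS72a}) says that every non-empty $\Pi^0_1(y)$ class has an element $a$ with $(y\oplus a)'\leT y'$.

\begin{definition}
A \textit{Turing ideal} is a non-empty subset of $\Omega$ which is closed under $\oplus$ and closed downwards under $\leT$.
A Turing ideal $I$ is a \textit{Scott ideal} if, for every $y\in I$, it meets every non-empty $\Pi^0_1(y)$ class.
\end{definition}

Let $\DNR(y)$ be the set of $g\in\Omega$ such that $g(e)\neq\Phi_e^y(e)$ whenever $\Phi_e^y(e)$ is defined.
It is a non-empty $\Pi^0_1(y)$ class, and the condition $g\in\DNR(y)$ is closed in $(y,g)$.
If $g\in\DNR(y)$, then $y\oplus g$ computes an element of every non-empty $\Pi^0_1(y)$ class.
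Indeed, at a node of the tree, apply $g$ to a program which searches for a child with only finitely many descendants and outputs its last digit.
If the node lies on an infinite path, then so does the child chosen by $g$.

\begin{definition}
Let $W(y)$ be the set of sequences $w=(w^k)_{k\geq 0}$ in $\Omega$ with
$$w^0=y,\qquad w^{k+1}\in\DNR(w^0\oplus\dots\oplus w^k).$$
For $w\in W(y)$, let $I(w)$ be the Turing ideal generated by all $w^k$.
\end{definition}

The set $W(y)$ is non-empty, and the condition $w\in W(y)$ is closed in $(y,w)$.
The ideal $I(w)$ is a Scott ideal containing $y$, and $w$ computes each of its elements.

We say that two elements of $\Omega$ are \textit{almost equal} if they differ in finitely many places.
Classes with the first property below go back to \cite{JS72b}.
We include a construction, which combines Dekker's deficiency set with Friedberg's splitting argument.

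\begin{lemma}\label{lem:JS}
For every $y\in\Omega$, there is a non-empty $\Pi^0_1(y)$ class $J$ with the following properties:
\begin{enumerate}
\item If $a,b\in J$ are not almost equal, then $y'\leT y\oplus a\oplus b$.
\item There are $a^+,a^-\in J$ which are not almost equal, and Scott ideals $U^{\pm}$ containing $y\oplus a^{\pm}$, such that $z'\leT y'$ for all $z\in U^+\cup U^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $y'$ as a subset of $\Nbb$, and let $k_0,k_1,\ldots$ be a $y$-computable enumeration of it without repetitions.
Call $t\in\Nbb$ \textit{true} if $k_u>k_t$ for all $u>t$.
Since $k_t\to\infty$, there are infinitely many true numbers.
If $t$ is true, then every element of $y'$ below $k_t$ occurs among $k_0,\ldots,k_t$.
Hence $y$ together with any infinite set of true numbers computes $y'$.
In particular, the set $F$ of numbers which are not true is not $y$-computable.
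It is computably enumerable in $y$; let $t_0,t_1,\ldots$ be a $y$-computable enumeration without repetitions.

We define $\psi\colon F\to\{0,1\}$ in steps.
At step $u$, look for the least unused index $e\leq u$ such that $\Phi_e^y(t_u)$ halts within $u$ steps.
If there is one, declare it used and choose $\psi(t_u)\neq\Phi_e^y(t_u)$.
Otherwise put $\psi(t_u)=0$.
Let $J$ be the set of elements of $\Omega$ which extend $\psi$.
It is a non-empty $\Pi^0_1(y)$ class.
Two elements of $J$ can differ only at true numbers, which proves (1).

We claim that $J$ has no $y$-computable element.
If $\Phi_e^y\in J$, then $e$ is never used.
Each smaller index is used at most once, so there is $u_0$ such that the running time of $\Phi_e^y(t_u)$ exceeds $u$ for all $u\geq u_0$.
Then $t\in F$ if and only if $t=t_u$ for some $u$ which is less than $u_0$ or less than the running time of $\Phi_e^y(t)$.
This makes $F$ computable from $y$, a contradiction.
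It follows that every non-empty $\Pi^0_1(y)$ subclass of $J$ is infinite.

By the low basis theorem, choose $a^+\in J$ with $(y\oplus a^+)'\leT y'$.
We define non-empty $\Pi^0_1(y)$ classes $J=Q_0\supset Q_1\supset\cdots$ as follows.
Let $R_e$ be the class of $b\in Q_e$ such that $\Phi_e^{y\oplus b}(e)$ is undefined, if this class is non-empty, and let $R_e=Q_e$ otherwise.
Since $R_e$ is infinite, there is a least $m\geq e$ such that
$$Q_{e+1}=\{b\in R_e\mid b(m)\neq a^+(m)\}$$
is non-empty.
Take $a^-\in\bigcap_eQ_e$.
It is not almost equal to $a^+$.
The construction is computable from $y'$, and step $e$ decides whether $e\in(y\oplus a^-)'$.
Hence $(y\oplus a^-)'\leT y'$.

Finally, repeated use of the low basis theorem gives $w_{\pm}\in W(y\oplus a^{\pm})$ such that $(w_{\pm}^0\oplus\dots\oplus w_{\pm}^k)'\leT y'$ for all $k$.
We put $U^{\pm}=I(w_{\pm})$.
\end{proof}

Fix $s\in\Omega$, and put $s_0=s$ and $s_{i+1}=s_i'$.
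Let $J_i$, $a_i^{\pm}$ and $U_i^{\pm}$ be given by Lemma \ref{lem:JS} for $y=s_i$.
Then we have
\begin{equation}\label{eq:nested}
s_i\oplus a_i^{\pm}\in U_i^{\pm},\qquad s_{i+1}\notin U_i^{\pm},\qquad U_i^+\cup U_i^-\subset U_{i+1}^+\cap U_{i+1}^-.
\end{equation}

Let $E$ be the augmented cellular chain complex of $S^{\infty}$ with two cells in each dimension.
Explicitly, $E_{-1}=\Zbb\varepsilon$ and $E_i=\Zbb\varepsilon_i^+\oplus\Zbb\varepsilon_i^-$ for $i\geq 0$, with
$$\partial\varepsilon_0^{\pm}=\varepsilon,\qquad\partial\varepsilon_i^{\pm}=\varepsilon_{i-1}^+-\varepsilon_{i-1}^-\quad(i\geq 1).$$
The \textit{hemisphere} $E^{i,\pm}$ is the subcomplex spanned by $\varepsilon_i^{\pm}$ and all elements of degree less than $i$.
The complexes $E$ and $E^{i,\pm}$ are acyclic.

\begin{definition}\label{def:hemisphere}
For a Scott ideal $I$, we define an acyclic subcomplex $E(I)\subset E$ as follows.
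If $s\notin I$, then $E(I)=0$.
If $I$ contains every $s_i$, then $E(I)=E$.
Otherwise, let $i$ be the largest integer with $s_i\in I$.
We put $E(I)=E^{i,+}$ if $a_i^+\in I$, and $E(I)=E^{i,-}$ if $a_i^+\notin I$.
\end{definition}

\begin{lemma}\label{lem:hemisphere}
Let $I$ and $I'$ be Scott ideals.
\begin{enumerate}
\item If $I\subset I'$, then $E(I)\subset E(I')$.
\item Fix $i\geq 0$ and a sign.
If $I$ lies in a Turing ideal $V$ with $s_i\oplus a_i^{\pm}\in V$ and $s_{i+1}\notin V$, then $E(I)\subset E^{i,\pm}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (2).
We have $s_{i+1}\notin I$, and the claim is clear if $s_i\notin I$.
So assume that $s_i\in I$.
By Lemma \ref{lem:JS} (1), any two elements of $V\cap J_i$ are almost equal.
For the sign $-$, this gives $a_i^+\notin V$, and hence $a_i^+\notin I$.
For the sign $+$, the Scott ideal $I$ contains an element of $J_i$.
This element is almost equal to $a_i^+$, so $a_i^+\in I$.

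In (1), the cases $E(I')=0$ and $E(I')=E$ are clear.
If $E(I')=E^{i,+}$, apply (2) with $V=I'$.
If $E(I')=E^{i,-}$, then $I$ contains neither $s_{i+1}$ nor $a_i^+$, so $E(I)\subset E^{i,-}$.
\end{proof}

The last lemma of this section adapts the majority vote argument of \cite{LMSS56, Sac63} to measures with values in a valued field $K$.
We say that $y\in\Omega$ \textit{controls} a measure $\mu$ on $\Omega$ if the set of pairs $(C,r)$, with $C$ clopen, $r$ a positive rational number and $|\mu(C)|>r$, is computably enumerable in $y$.

\begin{lemma}\label{lem:vote}
Let $\mu$ be a regular measure on $\Omega$ which is controlled by $y$, and let $z\nleT y$.
Then $N=\{\tau\in\Omega\mid z\leT y\oplus\tau\}$ is a Borel set, and $\mu$ vanishes on all Borel subsets of $N$.
\end{lemma}
\begin{proof}
The set $N$ is the union of the $G_{\delta}$ sets $N_e=\{\tau\mid\Phi_e^{y\oplus\tau}=z\}$.
Suppose that the lemma fails.
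By countable additivity, some $N_e$ contains a Borel set $B$ with $\mu(B)\neq 0$.
Choose a rational number $r$ with $0<3r<|\mu(B)|$, and choose a clopen set $C$ as in Definition \ref{def:regular}.

Given $k\in\Nbb$, search for a value $v$ and a clopen set $C'\subset C$ such that $|\mu(C')|>r$ and $\Phi_e^{y\oplus\tau}(k)=v$ for all $\tau\in C'$.
Both conditions are computably enumerable in $y$, the second one by compactness.
If the search returns $v\neq z(k)$, then $C'\subset C\setminus B$, which contradicts the choice of $C$.

It remains to see that the search ends.
The open set $O=\{\tau\in C\mid\Phi_e^{y\oplus\tau}(k)=z(k)\}$ contains $B\cap C$.
Hence $\mu(O)=\mu(B)-\mu(B\setminus C)+\mu(O\setminus B)$, and so $|\mu(O)|>r$.
Since $O$ is an increasing union of clopen sets, one of them is a suitable $C'$.
Thus $y$ computes $z$, a contradiction.
\end{proof}

\section{Dualizability for light analytic rings}

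Fix $n\geq 1$.
We first construct a hypercover $T_{\bullet}\to\Omega$.
Let $T_m$ be the set of tuples $\tau=(x,(w_{\alpha})_{\alpha})$, where $x\in\Omega$ and $\alpha$ runs over the order-preserving maps $[k]\to[m]$ with $0\leq k\leq n$, such that
\begin{equation}\label{eq:hypercover}
w_{\alpha}\in W(x)\quad(k=0),\qquad
w_{\alpha}\in W(x\oplus w_{\alpha\partial^0}\oplus\dots\oplus w_{\alpha\partial^k})\quad(k\geq 1).
\end{equation}
Here $\partial^j\colon[k-1]\to[k]$ are the coface maps.
The set $T_m$ is closed in a countable power of $\Omega$, so we regard it as a closed subset of $\Omega$.
A map $\theta\colon[m']\to[m]$ acts by $\theta^*\tau=(x,(w_{\theta\alpha})_{\alpha})$.
This makes $T_{\bullet}$ a simplicial profinite set.
We put $T_{-1}=\Omega$, and we write $d_0\colon T_0\to T_{-1}$ for the augmentation $\tau\mapsto x$.

A point of the $m$-th matching object of $T_{\bullet}$ over $\Omega$ consists of $x$ and of elements $w_{\alpha}$ satisfying \eqref{eq:hypercover} for the non-surjective maps $\alpha$.
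Since the sets $W(y)$ are non-empty, we can choose the remaining $w_{\alpha}$ by induction on $k$.
Thus $T_{\bullet}\to\Omega$ is a hypercover.

For $\tau\in T_m$ with $0\leq m\leq n$, we define a Scott ideal by $I_{\tau}=I(w_{\id_{[m]}})$.
Every element of $I_{\tau}$ is computable from $\tau$.
By \eqref{eq:hypercover}, we have $x\in I_{\tau}$, and $I_{d_j\tau}\subset I_{\tau}$ if $m\geq 1$.

\begin{lemma}\label{lem:cochain}
Let $s\in\Omega$, and define $E(I)$ with respect to $s$.
Define $\varphi_{-1}\colon\Omega\to E_{-1}$ by $\varphi_{-1}(s)=\varepsilon$ and $\varphi_{-1}(x)=0$ for $x\neq s$.
Then for $0\leq m\leq n$ there are Borel functions $\varphi_m\colon T_m\to E_m$ with finite image such that
$$\varphi_m(\tau)\in E(I_{\tau}),\qquad\partial\varphi_m(\tau)=\sum_{j=0}^m(-1)^j\varphi_{m-1}(d_j\tau).$$
\end{lemma}
\begin{proof}
We use induction on $m$.
Let $v(\tau)$ be the right hand side of the second formula.
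It is a cycle, and it is a Borel function of $\tau$ with finite image.
It lies in $E(I_{\tau})$.
For $m=0$ this holds because $x\in I_{\tau}$, and for $m\geq 1$ it follows from Lemma \ref{lem:hemisphere} (1).

Let $G(\tau)$ be the degree $m$ part of $E(I_{\tau})$.
It is one of the four groups $0$, $\Zbb\varepsilon_m^+$, $\Zbb\varepsilon_m^-$ and $E_m$.
It depends only on which of the countably many elements $s_i$ and $a_i^+$ lie in $I_{\tau}$.
For fixed $z$, the condition $z\in I_{\tau}$ defines a countable union of $G_{\delta}$ sets.
Hence $G(\tau)$ is a Borel function of $\tau$.

Since $E(I_{\tau})$ is acyclic, $v(\tau)$ has a preimage in $G(\tau)$.
Let $\varphi_m(\tau)$ be such a preimage, chosen so that it depends only on the pair $(G(\tau),v(\tau))$.
\end{proof}

\begin{theorem}\label{thm:nonvanishing}
Let $K$ be a valued field, and let $\Acal$ be an analytic ring with $\Acal^{\triangleright}=K$ such that every $\Acal$-measure is regular.
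Put
$$M=\ker\Bigl(\partial=\sum_j(-1)^jd_{j*}\colon\Mcal_{\Acal}(T_{n-1})\to\Mcal_{\Acal}(T_{n-2})\Bigr).$$
Then $M$ is a static complete module and $H^n(\Omega,M)\neq 0$.
\end{theorem}
\begin{proof}
The module $M$ is complete by (A1).
The map $c\colon T_n\to M$ given by $c(\tau)=\sum_j(-1)^j\delta_{d_j\tau}$ is an $n$-cocycle on $T_{\bullet}$.
We assume that its class in $H^n(\Omega,M)$ is zero, and we derive a contradiction.

\textit{Step 1: the coboundary.}
By Verdier's theorem (\cite[Tag 01H0]{Stacks}), $H^n(\Omega,M)$ is the colimit of the \v{C}ech cohomology groups of the hypercovers of $\Omega$, and this colimit is filtered up to homotopy.
Hence there are a hypercover $S_{\bullet}\to\Omega$ by profinite sets, a map $f\colon S_{\bullet}\to T_{\bullet}$ over $\Omega$, and $\beta\in M(S_{n-1})$ such that $c\circ f=\sum_j(-1)^j\beta\circ d_j$.
We put $S_{-1}=\Omega$, on which $f$ is the identity.
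For $\sigma\in S_{n-1}$, define an $\Acal$-measure on $T_{n-1}$ by
$$\gamma(\sigma)=\delta_{f(\sigma)}-\beta(\sigma).$$
We also regard it as a measure on $\Omega$ by pushforward.
For each clopen set $C$, the value $\gamma(\sigma)(C)$ is continuous in $\sigma$.

By an \textit{$m$-chain} we mean a finite $\Zbb$-linear combination of points of $S_m$.
We extend $\gamma$ and $f$ linearly to chains, and we identify points with Dirac measures.
Then
\begin{equation}\label{eq:gamma}
\gamma(\partial u)=0\ \text{ for $n$-chains $u$},\qquad
\partial\gamma(u)=f(\partial u)\ \text{ for $(n-1)$-chains $u$}.
\end{equation}

\textit{Step 2: the choice of $s$.}
Embed $S_0,\ldots,S_n$ as closed subsets of $\Omega$.
A closed subset of $\Omega$ is described by a tree, and a continuous map between closed subsets is described by a map on finite strings.
Choose $s\in\Omega$ which computes the following data:
\begin{enumerate}
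\item[(i)] descriptions of the sets $S_m$, the maps $d_j\colon S_m\to S_{m-1}$ and the maps $f\colon S_m\to T_m$ for $0\leq m\leq n$;
\item[(ii)] the set of all tuples $(b_1,\ldots,b_l,C,r,D)$, where $b_i\in\Zbb$, $r$ is a positive rational number, and $C\subset\Omega$ and $D\subset\Omega^l$ are clopen, such that $|\sum_ib_i\gamma(\sigma_i)(C)|>r$ for all $(\sigma_1,\ldots,\sigma_l)\in D\cap S_{n-1}^l$.
\end{enumerate}
This is possible because these data can be coded by finitely many subsets of $\Nbb$.
By (ii) and the continuity of $\gamma$,
\begin{equation}\label{eq:control}
s\oplus\sigma_1\oplus\dots\oplus\sigma_l\quad\text{controls}\quad\gamma\Bigl(\sum_ib_i\sigma_i\Bigr).
\end{equation}
From now on, $s_i$, $a_i^{\pm}$, $U_i^{\pm}$ and $\varphi_m$ are defined with respect to this $s$.

\textit{Step 3: chains in the fiber over $s$.}
Let $U$ be a Scott ideal containing $s$.
For $-1\leq m\leq n$, let $S_m(U)$ be the set of points of $S_m\cap U$ which lie over $s$.
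By (i), the face maps preserve these sets, and $f(S_m(U))\subset U$.
Let $0\leq m\leq n$, and let $\sigma_0,\ldots,\sigma_m\in S_{m-1}(U)$ be compatible faces of an $m$-simplex.
The set of $\sigma\in S_m$ with $d_j\sigma=\sigma_j$ for all $j$ is non-empty, since $S_{\bullet}$ is a hypercover.
By (i) it is a $\Pi^0_1(s\oplus\sigma_0\oplus\dots\oplus\sigma_m)$ class, so it meets $U$.

By induction on $m$, we can therefore choose maps $h\colon S_m(U)\to S_{m+1}(U)$ for $-1\leq m<n$ with $d_0h=\id$ and $d_{j+1}h=hd_j$.
They form a contracting homotopy.
Thus every cycle of degree $m<n$ in the augmented complex $\Zbb[S_{\bullet}(U)]$ is a boundary.

Let $z_{-1}$ be the $(-1)$-chain given by the point $s$.
For $0\leq i\leq n$, we inductively choose chains
$$u_i^{\pm}\in\Zbb[S_i(U_i^{\pm})]\quad\text{with}\quad\partial u_i^{\pm}=z_{i-1},\qquad\text{and put}\quad z_i=u_i^+-u_i^-.$$
This is possible because $z_{i-1}$ is a cycle whose points lie in $U_i^+\cap U_i^-$ by \eqref{eq:nested}.
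Extending $\varphi_i$ linearly, we claim that
\begin{equation}\label{eq:degree}
\varphi_i(f(u_i^{\pm}))=\varepsilon_i^{\pm}.
\end{equation}
For $\sigma\in S_i(U_i^{\pm})$ we have $I_{f(\sigma)}\subset U_i^{\pm}$.
By Lemma \ref{lem:hemisphere} (2), the left hand side of \eqref{eq:degree} is a multiple of $\varepsilon_i^{\pm}$.
Its boundary is $\varphi_{i-1}(f(z_{i-1}))$.
This equals $\partial\varepsilon_i^{\pm}$, by definition for $i=0$ and by induction for $i\geq 1$.
This proves \eqref{eq:degree}.

\textit{Step 4: a measure in both hemispheres.}
Since $u_{n-1}^+-u_{n-1}^-=\partial u_n^+$, the first identity in \eqref{eq:gamma} shows that
$$\mu\coloneqq\gamma(u_{n-1}^+)=\gamma(u_{n-1}^-).$$
This is an $\Acal$-measure, so it is regular.
By \eqref{eq:control}, it is controlled by an element $y^+\in U_{n-1}^+$ and also by an element $y^-\in U_{n-1}^-$.
By \eqref{eq:nested}, we may assume that $y^{\pm}$ computes $s_{n-1}\oplus a_{n-1}^{\pm}$, and we have $s_n\nleT y^{\pm}$.
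Put
$$N^{\pm}=\{\tau\in T_{n-1}\mid s_n\leT y^{\pm}\oplus\tau\}.$$
By Lemma \ref{lem:vote}, $\mu$ vanishes on all Borel subsets of $N^+\cup N^-$.

Let $\tau\in T_{n-1}$ lie outside $N^+\cup N^-$.
For each sign, Lemma \ref{lem:hemisphere} (2) applies to $I_{\tau}$ and the Turing ideal generated by $y^{\pm}\oplus\tau$.
It gives $E(I_{\tau})\subset E^{n-1,+}\cap E^{n-1,-}$.
This intersection is zero in degree $n-1$, so $\varphi_{n-1}(\tau)=0$.
We conclude that $\int\varphi_{n-1}\,d\mu=0$.

On the other hand, we have $\partial\mu=f(z_{n-2})$ by \eqref{eq:gamma}.
Using Remark \ref{rem:integral}, Lemma \ref{lem:cochain} and \eqref{eq:degree}, we obtain
$$\partial\int\varphi_{n-1}\,d\mu=\int\varphi_{n-2}\,d(\partial\mu)=\varphi_{n-2}(f(z_{n-2}))\otimes 1=\partial\varepsilon_{n-1}^+\otimes 1.$$
The last element is non-zero in $E_{n-2}\otimes_{\Zbb}K$, whatever the characteristic of $K$.
This is the desired contradiction.
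\end{proof}

Theorem \ref{thm:introcoh} follows from Proposition \ref{prop:regular} and Theorem \ref{thm:nonvanishing}.
We can now prove Theorem \ref{thm:intromain}.

\begin{theorem}\label{thm:main}
Let $K$ be a local field or a finite field, and let $\Acal$ be an analytic ring with $\Acal^{\triangleright}=K$.
The equivalent conditions of Proposition \ref{prop:criterion} hold if and only if $K$ is non-archimedean and $\Acal=K_{\square}$.
\end{theorem}
\begin{proof}
For non-archimedean $K$, the $\infty$-category $\Dcal(K_{\square})$ consists of the $K$-modules in $\Dcal(\Zbb_{\square})$, so it is compactly generated by Theorem \ref{thm:solid}.
In all other cases, condition (4) of Proposition \ref{prop:criterion} fails by Theorem \ref{thm:introcoh}.
\end{proof}

In particular, both parts of Question \ref{q:main} have a negative answer.
By a \textit{complex point} of an analytic ring $\Acal$, we mean a map $\Acal^{\triangleright}\to\Cbb$ which makes $\Cbb$ an $\Acal$-complete module.

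\begin{corollary}\label{cor:general}
Let $\Acal$ be an analytic ring which satisfies one of the following conditions:
\begin{enumerate}
\item It has a complex point.
\item It maps to a non-solid analytic ring structure on a local field or a finite field.
\item It is a non-zero discrete ring, and all condensed modules are complete.
\end{enumerate}
Then $\Dcal(\Acal)$ is not dualizable, $\Acal[\Omega]$ is not compact, and products in $\Dcal(\Acal)$ have infinite cohomological dimension.
\end{corollary}
\begin{proof}
In each case $\Acal$ maps to an analytic ring $\Bcal$ which satisfies the hypothesis of Theorem \ref{thm:nonvanishing}.
In case (2), this is Proposition \ref{prop:regular}.
Case (1) reduces to case (2) by giving $\Cbb$ the structure induced from $\Acal$.
In case (3), take a residue field with the trivial absolute value and with all modules complete.
Its measures are finite linear combinations of Dirac measures, so they are regular.
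Every $\Bcal$-complete module is $\Acal$-complete.
Hence condition (4) of Proposition \ref{prop:criterion} fails for $\Acal$.
\end{proof}

We do not determine the dualizable analytic ring structures on other valued fields, such as $\Cbb_p$.
The last example shows that dualizability does not force solidity for arbitrary underlying rings.

\begin{example}
Let $R$ be the condensed ring such that $R(S)$ is the ring of all functions $S\to\Fbb_2$, continuous or not.
Let $\Pcal$ be the derived $\infty$-category of those complexes $M$ of presheaves of $R$-modules which satisfy the following condition.
For every continuous map $T\to S$ and every subset $\Gamma\subset T$ which maps bijectively onto $S$, the map $M(S)\to 1_{\Gamma}M(T)$ is an equivalence.
Then $\Pcal$ contains $R$.
It is closed under limits, colimits and truncations of presheaves, and under $M\mapsto M(-\times S')$.

Let $M\in\Pcal$ be static.
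We have $M(\emptyset)=0$, and applying the condition to retractions of $S_1\sqcup S_2$ onto non-empty $S_1$ and $S_2$ shows that $M$ takes finite disjoint unions to products.
For an arbitrary map of sets $g\colon S\to T$ with graph $\Gamma$, define $g^*$ as the composite
$$M(T)\to 1_{\Gamma}M(S\times T)\cong M(S).$$
This is the usual pullback when $g$ is continuous.
It is compatible with composition, as one sees on the joint graph in a triple product.
A hypercover is a homotopy equivalence of the underlying simplicial sets, so $M$ satisfies hyperdescent as a complex.
Passing to truncations and Postnikov limits, we see that every object of $\Pcal$ is a hypersheaf.

Thus $\Pcal\subset\Dcal(R)$ is closed under limits, colimits, truncations and internal Homs, and it defines an analytic ring structure on $R$.
Evaluation at any $S$ preserves colimits in $\Pcal$, so $\Pcal$ is compactly generated.
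However, $R$ is not solid.
Indeed, its group of null sequences is $\Fbb_2^{\Nbb}$, and $1-\sh$ kills the constant sequence $1$.
\end{example}

\end{document}
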